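# Exact Interface Conditions and Josephson Current in Junctions between d-Wave Superconductors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the linearized self-consistency problem exactly for a specular interface of arbitrary transparency between arbitrarily oriented clean d-wave superconductors. The result is a $2\times2$ matrix of extrapolation lengths, given by a geometrically convergent series and enclosed between explicit bounds. From the nonlinear Eilenberger equations we then derive, for every pair-breaking interface, the Josephson current $j_S=(4e/\hbar)(H_c^2/8\pi)\,Q\sin\varphi+O((T_c-T)^3)$, where $Q$ is the off-diagonal extrapolation length. The underlying estimates are uniform in the transparency and also cover the crossover to $j_S\propto T_c-T$. We further show that in the weak-coupling limit the order parameter vanishes at a wall for every nonzero misorientation $\alpha$ and at every temperature $0<T<T_c$. For $0<\alpha<\pi/4$ its average over a layer of thickness $\ell$ behaves as $[\ln(\xi_0/\ell)]^{-\sin^22\alpha}$.

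## I. Introduction

Junctions between d-wave superconductors provided the phase-sensitive evidence for the pairing symmetry of the cuprates. In the form of grain boundaries they also limit the current these materials can carry [1]. The interface in such a junction breaks pairs, so the order parameter and the current have to be found together.

Barash, Galaktionov and Zaikin [2] showed that a specular wall suppresses a d-wave order parameter, and that the suppression is complete at a misorientation of $45^\circ$. Near $T_c$ this changes the tunnel current from $j_S\propto T_c-T$ to $j_S\propto(T_c-T)^2$. Their treatment of a planar junction has three limitations. It is of first order in the transparency $D$. The extrapolation length $q$ comes from a variational ansatz of unknown accuracy. Finally, the linear profile $x+q$ is continued down to the barrier, where, as those authors note, it does not hold.

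The extrapolation length was later recalculated for smooth and rough surfaces [3], and self-consistent profiles and currents were obtained numerically [4]. Arbitrary transparency was treated analytically for a step-like order parameter [5]. The closest result to ours is that of Barash [6], who solved the Ginzburg-Landau (GL) equations with arbitrary interface constants and found the quadratic law at any coupling strength. Those constants are phenomenological. Microscopic boundary conditions have been studied for s-wave junctions of arbitrary transparency [7], and obtained by the Wiener-Hopf method for interfaces without reflection [8]. The rigorous derivations of GL theory in [9] concern the bulk. To our knowledge, a partially reflecting interface between d-wave superconductors has been neither solved exactly nor treated with a controlled error.

Here we remove all three limitations. In Section II we obtain the exact boundary condition, Eq. (21), and its bounds, Eq. (23). We also find a logarithmic law for the order parameter at the interface, Eq. (26), valid at all temperatures. In Section III we derive the Josephson current, Eq. (31), and apply it to tunnel junctions, grain boundaries and twist junctions. Section IV discusses the scope of the results. Our tools for the linear problem are adapted from half-space transport theory [10].

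## II. Proximity Effect at an Interface of Arbitrary Transparency

### A. Basic Equations

Two clean crystals of the same material, $i=\pm$, meet at a specular nonmagnetic plane with transparency $D(p_\parallel)=D(-p_\parallel)$. In each bank $x\ge0$ is the distance from this plane. The Fermi surface, in two or three dimensions, is smooth, strictly convex and inversion symmetric. The pairing is factorizable, $\Delta=\psi(\hat{\bf p})\eta(x)$, with $\psi$ real, even and bounded. We set $\hbar=1$.

A trajectory is labeled by its bank, a Matsubara frequency $\omega>0$ and a momentum $\bf p$ with $v_x>0$. In terms of the anomalous Green function $f$ we define

$$\ell=\frac{v_x}{2\omega},\qquad a=\omega f(-{\bf p}),\qquad b=\omega f({\bf p}),\qquad u=\frac{a+b}2,\qquad J=\frac{a-b}2. \tag{1}$$

Let a bar denote the average over $v_x>0$ with weight $d^2S/v_F$, and normalize $\overline{\psi^2}=1$. In each bank we write

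$$\int dw\,(\ldots)=2\pi T\sum_{\omega>0}\frac{\overline{(\ldots)}}{\omega},\qquad d\mu=\ell\,dw,\qquad \sigma_n=\int dw\,\psi^2\ell^n,\qquad\sigma\equiv\sigma_2. \tag{2}$$

The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\mu)$ over both banks. The function $\psi_i$ equals $\psi$ in bank $i$ and zero in the other bank. Lengths are measured in units of $\xi_0=\max v_F/2\pi T$, so that $\ell\le1$. The measure $d\mu\propto\omega^{-2}dp_\parallel$ is finite, and summation over $\omega$ gives $\mu(\ell<\lambda)\le C\lambda$. Constants $C$ never depend on $D$, and in order estimates energies are measured in units of $T$.

With $t=\ln(T_c/T)$, the Eilenberger equations [11], the weak-coupling gap equation and the current read

$$u-\ell J'=\psi\eta\,{\rm Re}\,g,\qquad J-\ell u'=-i\psi\eta\,{\rm Im}\,g,\qquad g^2=1-a^*b/\omega^2, \tag{3}$$

$$\int dw\,\psi(\psi\eta-u)=t\eta,\qquad j_S=4eN_0\int_+d\mu\,\omega^2\,{\rm Im}\,g. \tag{4}$$

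Here $N_0$ is the density of states per spin. We consider solutions with $\eta$ bounded and continuously differentiable for $x>0$. We also require finite gradient energy: the integrals of $\int dw(|u-\psi\eta|^2+|J|^2)$ over unit intervals are bounded.

We use the Riccati amplitude $\gamma$, defined by $f=2\gamma/(1+\gamma\tilde\gamma)$ and $g=(1-\gamma\tilde\gamma)/(1+\gamma\tilde\gamma)$ with $\tilde\gamma({\bf p})=\gamma^*(-{\bf p})$. It obeys ${\bf v}_F\nabla\gamma=\Delta-\Delta^*\gamma^2-2\omega\gamma$. Eschrig's solution of Zaitsev's boundary conditions [12] expresses the outgoing amplitude $\Gamma_i$ through the incoming ones with the same $p_\parallel$. It can be written as

$$\frac{\Gamma_i}{1+\Gamma_i\tilde\gamma_j}=(1-D)\frac{\gamma_i}{1+\gamma_i\tilde\gamma_j}+D\frac{\gamma_j}{1+\gamma_j\tilde\gamma_j},\qquad j\neq i. \tag{5}$$

Let $\Delta_m=\sup|\Delta|$. The Riccati equation preserves the disc $|\gamma|\le\Delta_m/(\omega+\sqrt{\omega^2+\Delta_m^2})$. So does (5), because the Möbius image of this disc is convex. Hence $1-g=O(\Delta_m^2/\omega^2)$ and

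$$b(0)=Pa(0)+r_0,\qquad (Pa)_i(p_\parallel)=(1-D)a_i(-p_\parallel)+Da_j(-p_\parallel), \tag{6}$$

where $r_0=O(\Delta_m^2/\omega^2)(|a_i|+|a_j|)$. The operator $P$ is real and symmetric in $L^2(\mu)$, and $\|P\|\le1$. We put $S=(1-P)/2$, so that $0\le S\le1$.

### B. Effective Boundary Condition

In each bank introduce the moments

$$\sigma{\cal A}(x)=\langle\ell\psi_i,u(x)\rangle,\qquad\sigma{\cal B}(x)=\langle\psi_i,J(x)\rangle, \tag{7}$$

and denote their values at $x=0$ by $A=(A_+,A_-)$ and $B=(B_+,B_-)$. Equations (3), (4) and (6) take the form

$$u-\ell J'=\psi\eta+r_1,\qquad J-\ell u'=r_2,\qquad\sigma{\cal B}'=r_3,\qquad b(0)=Pa(0)+r_0, \tag{8}$$

with $r_1=\psi\eta({\rm Re}\,g-1)$, $r_2=-i\psi\eta\,{\rm Im}\,g$ and $r_3=-t\eta-\int dw\,\psi r_1$. The case $r=0$ is the linear problem at $T_c$. We first estimate the solutions of (8) for arbitrary sources $r$.

Write $J=\ell(\psi{\cal B}+y)$. Then $\int dw\,\ell^2\psi y=0$ at every $x$ in each bank. We call functions with this property admissible, and define

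$$(\chi,y)=\sum_i\int_0^\infty dx\int dw\,\ell^2(\chi^*y+\ell^2\chi'^*y'),\qquad[y]^2=(y,y). \tag{9}$$

Integration of $(|y|^2)'$ gives $\|\ell y(0)\|\le[y]$. Let $[y]_e$ be the same norm with the weight $e^{-x}$, and let

$$|r|_e^2=\|r_0\|^2+\sum_i\int dx\,e^{-x}\Big[|r_3|^2+\int dw\,(|r_1|^2+|r_2|^2)\Big].$$

By (8),

$$u'=\psi{\cal B}+y-r_2/\ell,\qquad u=\psi\eta+\ell^2y'+\ell^2\psi{\cal B}'+r_1.$$

We integrate $\ell^2(\chi^*u)'$ with an admissible decaying $\chi$. The terms $\psi{\cal B}$ and $\psi\eta$ drop out, and in each bank

$$(\chi,y)+\langle\ell\chi(0),u(0)\rangle=\int dx\int dw\,\big[\ell\chi^*r_2-\ell^2\chi'^*(r_1+\ell^2\psi r_3/\sigma)\big]. \tag{10}$$

Any $\nu$ orthogonal to $\psi_\pm$ is the boundary value $\ell y_\nu(0)$ of the admissible function

$$y_\nu=\frac\nu\ell e^{-x/\ell}-\psi\zeta(x),\qquad\sigma\zeta(x)=\langle\psi_i,\nu e^{-x/\ell}\rangle. \tag{11}$$

Since $\zeta(0)=0$, the two terms are orthogonal in the product (9). Therefore

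$$[y_\nu]^2=\|\nu\|^2+Z[\nu],\qquad Z[\nu]=\sum_i\int dx\,(\sigma|\zeta|^2+\sigma_4|\zeta'|^2)\le C\|\nu\|^2. \tag{12}$$

The last inequality is Schur's test for the kernel $1/(\ell+\ell')$. It applies because $\mu(\ell<\lambda)\le C\lambda$ implies $\int d\mu'\,\ell'^{-1/2}/(\ell+\ell')\le C\ell^{-1/2}$.

The choice $\chi=e^{-x}y_\nu$ in (10) bounds the part of $u(0)$ orthogonal to $\psi_\pm$. The remaining part is fixed by $A$, so

$$\|u(0)-\psi A\|\le C([y]_e+|r|_e). \tag{13}$$

In particular $\|a(0)\|\le C(|A|+|B|+[y]_e+|r|_e)$. Next we choose $\chi=e^{-x}y$ and use $\ell\le1$:

$$\tfrac12[y]_e^2+\tfrac14\big(\|a(0)\|^2-\|b(0)\|^2\big)-\sum_i\sigma\,{\rm Re}\,B_i^*A_i\le C[y]_e|r|_e.$$

Here $\|b(0)\|\le\|a(0)\|+\|r_0\|$ and $-2{\rm Re}\,B_i^*A_i=|A_i|^2+|B_i|^2-|A_i+B_i|^2$. It follows that $[y]_e+|A|+|B|\le C(|A+B|+|r|_e)$.

It remains to control $\eta$. We have ${\cal A}'={\cal B}-\langle\psi_i,r_2\rangle/\sigma$, and the expression for $u$ above gives $\eta-{\cal A}$ in terms of $y'$ and the sources. Define

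$${\cal D}^2=\sum_i\int dx\,e^{-x}\Big[|\eta-A|^2+\int dw\,(|u-\psi\eta|^2+|J|^2)\Big].$$

Applying $\int e^{-x}|F-F(0)|^2\le4\int e^{-x}|F'|^2$ to ${\cal B}$ and ${\cal A}$, we obtain

$${\cal D}\le C(|B|+[y]_e+|r|_e),\qquad{\cal N}\equiv{\cal D}+|A|+|B|+\|a(0)\|\le C(|A+B|+|r|_e). \tag{14}$$

The constants are the same for all $P$ with $\|P\|\le1$.

This estimate also gives existence when $r_1=r_2=r_3=0$. Take first $P=1$. Then $J(0)=-r_0/2$ fixes $B$ and $y(0)$. Let $y$ be the admissible function of least norm with this boundary value. Its Euler equation is $y-\ell^2y''=\psi n'$, where $n=-\sigma^{-1}\int dw\,\ell^4\psi y'$ is square integrable. For any $A$, the functions

$$\eta=A+Bx+n(x),\qquad u=\psi\eta+\ell^2y'$$

solve (8). The map $(J(0),A)\mapsto(b(0)-Pa(0),A+B)$ is thus onto for $P=1$. It is bounded by (13), and bounded below uniformly in $P$ by (14). By the method of continuity it is onto for every $P$.

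The linear problem therefore has exactly one solution for each $A+B$, and $A+Bx$ is its asymptote. Putting $\chi=y$ in (10) gives, in each bank,

$$\sigma B^*A=[y]^2+\langle J(0),u(0)\rangle. \tag{15}$$

For $r_0=0$ the last term, summed over the banks, equals $\langle a(0),S(1-S)a(0)\rangle\ge0$.

We call the interface *pair breaking* if the matrix $(G_0)_{ij}=\langle\psi_i,S\psi_j\rangle$ is positive definite. This fails only if some nonzero $\psi_+A_++\psi_-A_-$ is unchanged by reflection and transmission. For in-plane d-wave junctions with $0<D<1$, the only exception has (100) faces on both sides.

At a pair-breaking interface, $B=0$ implies $y=0$ by (15). Then $a(0)=\psi A$ and $S\psi A=0$, so $A=0$. The linear solutions are therefore labeled by $B$, and

$$\sigma A=MB. \tag{16}$$

By (15) the real matrix $M$ is symmetric and nonnegative. Its elements, divided by $\sigma$, are the extrapolation lengths.

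### C. Exact Solution

Consider one bank with prescribed $B$ and $b(0)$. This is the case $P=0$, $r_0=b(0)$ of the previous subsection. For $0<{\rm Re}\,z<1$, the Laplace transform of the equation ${\cal B}(x)=B$ is

$$2\sigma z\kappa(z)\hat\eta(z)=\frac{2\sigma B}z+\int d\mu\,\psi\ell\Big[\frac{a(0)}{1-z\ell}+\frac{b(0)}{1+z\ell}\Big],\qquad\kappa(z)=\frac1\sigma\int\frac{dw\,\psi^2\ell^2}{1-z^2\ell^2}. \tag{17}$$

The function $\kappa$ has no zeros in the strip $|{\rm Re}\,z|<1$. It factorizes there as $\kappa(z)=1/X(z)X(-z)$, where for ${\rm Re}\,z>0$

$$X(z)=\exp\Big[-\frac z\pi\int_0^\infty\frac{\ln\kappa(ik)}{k^2+z^2}dk\Big],\qquad q_N\equiv X'(0)=-\frac1\pi\int_0^\infty\frac{\ln\kappa(ik)}{k^2}dk. \tag{18}$$

The bounds $(1+k^2)^{-1}\le\kappa(ik)\le\min(1,C/k)$ give $\max(1,|z|^{1/2}/C)\le|X(z)|\le|1+z|$. In particular $h=\psi\ell X(1/\ell)$ is bounded.

Now consider

$$\frac{2\sigma z\hat\eta(z)}{X(z)}-\frac{2\sigma B}z-\int d\mu\,\frac{h\,b(0)}{1+z\ell}.$$

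This function is analytic for ${\rm Re}\,z>0$. Equation (17), multiplied by $X(-z)$, continues it to ${\rm Re}\,z<1$, because the poles at $z=0$ and $z=-1/\ell$ cancel. It grows at most polynomially. It tends to zero as $z\to+\infty$, since $n\in L^2$ gives $z\hat\eta=o(z^{1/2})$. By Liouville's theorem it vanishes, so

$$z\hat\eta(z)=X(z)\Big[\frac Bz+\frac1{2\sigma}\int d\mu\,\frac{h\,b(0)}{1+z\ell}\Big]. \tag{19}$$

Using $a(0)=\psi\hat\eta(1/\ell)/\ell$ and expanding (19) at $z=0$, we find

$$a(0)=hB+{\cal R}b(0),\qquad{\cal R}b=\frac h{2\sigma}\int d\mu'\frac{h'b'}{\ell+\ell'},\qquad\sigma A=\sigma q_NB+\tfrac12\langle h,b(0)\rangle. \tag{20}$$

The operator ${\cal R}$ is symmetric, and the uniform solution shows that ${\cal R}\psi_i=\psi_i$. Let ${\cal R}_\perp$ be its part on the orthogonal complement of $\psi_\pm$. For $B=0$ and $b(0)$ in that complement, (15) gives $\|b(0)\|^2-\|a(0)\|^2=4[y]^2$, while (13) gives $\|b(0)\|\le C[y]$. Hence $\|{\cal R}_\perp\|<1$. The series

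$$\tilde P=\sum_{m\ge0}P({\cal R}_\perp P)^m$$

therefore converges geometrically, uniformly in the transparency.

We now join the banks. Let $\psi c$ be the projection of $b(0)$ on $\psi_\pm$, so that $\sigma_1c_i=\langle\psi_i,b(0)\rangle$. The condition $b(0)=Pa(0)$ becomes $b(0)=\tilde P(hB+\psi c)$. Eliminating $c$, we obtain

$$\boxed{M=\sigma q_N+\tfrac12\langle h,\tilde Ph\rangle+\tfrac12\langle h,\tilde P\psi\rangle\big[\sigma_1-\langle\psi,\tilde P\psi\rangle\big]^{-1}\langle\psi,\tilde Ph\rangle.} \tag{21}$$

All quantities here are $2\times2$ matrices in the bank index, with $\sigma$, $\sigma_1$ and $q_N$ diagonal. The inverse exists, since a null vector would produce a nonzero solution with $B=0$. Equations (19) and (21) solve the linear problem for every pair-breaking interface.

### D. Upper and Lower Bounds

Fix $B$ and put $v=\ell\psi B$. Consider pairs $(a,y)$ with $a\in L^2(\mu)$, $y$ admissible and $\ell y(0)=Sa-v$. Then

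$$B^\dagger MB=\min\big\{[y]^2+\langle a,S(1-S)a\rangle\big\}. \tag{22}$$

Indeed, the functional is convex, (10) states that it is stationary at the true solution, and (15) gives its value there.

Since $[y]\ge\|Sa-v\|$, the functional is at least

$$\langle a-v,S(a-v)\rangle+\langle v,(1-S)v\rangle.$$

Define $G_1=\langle\psi,(1-S)\ell\psi\rangle$ and $G_2=\langle\ell\psi,(1-S)\ell\psi\rangle$. Admissibility requires $\langle\psi,S(a-v)\rangle=G_1B$. Under this constraint the last expression is smallest at $a=v+\psi G_0^{-1}G_1B$. The same $a$, with the extension (11), is a trial pair for (22). Thus

$$0\le B^\dagger(M-M_0)B\le Z[\nu],\qquad M_0=G_2+G_1^TG_0^{-1}G_1, \tag{23}$$

where $\nu=S\psi G_0^{-1}G_1B-(1-S)v$.

The matrix $M_0$ contains only elementary Fermi-surface averages. For $D=0$, $M_0/\sigma$ is the variational $q$ of [2]. Equation (23) extends that formula to every transparency and bounds its error.

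### E. Order Parameter at the Interface

We now let $0<T<T_c$ be arbitrary and keep the full nonlinear equations. We assume that $v_x$ is the same on all trajectories coupled by the interface, as it is for an isotropic Fermi surface. Define

$$F_i(\ell)=\frac1\ell\int_0^\infty\eta_i(x)e^{-x/\ell}dx,\qquad s_{ij}=\overline{\psi_iS\psi_j}.$$

Since $\eta$ is bounded, so are $F$, $\ell F'$ and $\ell^2F''$.

Let $u^{(1)}$ and $J^{(1)}$ be calculated from the actual $\eta$ with $g=1$ and $r_0=0$. Then $u^{(1)}(0)=(1-S)\psi F(\ell)$. The remainder $u-u^{(1)}$ is continuous in $x$ and uniformly $O(\omega^{-2})$.

We average the gap equation with the weight $e^{-x/\lambda}/\lambda$. This can be done term by term, because $\int dw\,\psi(u^{(1)}-\psi\eta)$ is the derivative of the uniformly convergent sum $\langle\psi_i,J^{(1)}\rangle$. The result is

$$\frac12\int d\mu\Big\{\psi^2\frac{F(\lambda)-F(\ell)}{\ell-\lambda}+\frac{\psi^2F(\lambda)-\psi P\psi F(\ell)}{\ell+\lambda}\Big\}=tF(\lambda)+\int\frac{dx}\lambda e^{-x/\lambda}\int dw\,\psi(u-u^{(1)}). \tag{24}$$

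On the left, drop the region $\ell<\lambda$ and replace both denominators by $\ell$ elsewhere. The shell $\ell\sim2^m\lambda$ contributes $O(2^{-|m|})$ to the error, because $\mu(\ell<\lambda)\le C\lambda$. The total error is therefore bounded. It tends to zero with $\lambda$ if $F$ and $\ell F'$ vanish as $\ell\to0$. Hence

$$F(\lambda)\int_{\ell>\lambda}dw\,\psi^2-\int_{\ell>\lambda}dw\,\psi u^{(1)}(0)=O(1). \tag{25}$$

Put $L=\ln(1/\lambda)$ and $U(L)=\int_\lambda^1F\,d\ell/\ell$. Replacing the frequency sums by integrals costs $O(1)$, since $\ell F'$ is bounded and $\overline{|\ln v_x|}$ is finite. Equation (25) becomes

$$L\,dU/dL-(1-s)U=O(1).$$

For an eigenvalue $s<1$ this means $d(L^{s-1}U)/dL=O(L^{s-2})$, so $U={\rm const}\cdot L^{1-s}+O(1)$. We substitute this back and use $F=dU/dL$. If both eigenvalues are below one, then

$$\boxed{F(\ell)=[\ln(\xi_0/\ell)]^{-s}K+O\big(1/\ln(\xi_0/\ell)\big),\qquad\ell\to0,} \tag{26}$$

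with a constant vector $K$. For a wall, $s=\frac14\overline{(\psi-\check\psi)^2}$ is a number, where $\check\psi$ is the value on the reflected trajectory. For $\psi=\sqrt2\cos2(\theta-\alpha)$ on a Fermi circle, $s=\sin^22\alpha$.

We next show that $K>0$ at a wall whenever $\eta\ge0$ and $\eta\not\equiv0$. The incoming amplitude $\gamma$ is then an odd, strictly increasing function of $\psi$, by comparison in the Riccati equation. Consequently $u(0)=\omega(\gamma+\check\gamma)/(1+\gamma\check\gamma)$ has the sign of $\psi+\check\psi$, and $\int dw\,\psi u(0)>0$.

Clearly $K\ge0$. Suppose that $K=0$. Then $U$ is bounded and $F\to0$. Also $\ell F'\to0$, because $\ell^2F''$ is bounded. The right side of (25) now tends to $\int dw\,\psi[u(0)-u^{(1)}(0)]$. Therefore $LF\to\int dw\,\psi u(0)>0$. This makes $U$ grow as $\ln L$, a contradiction.

Thus the suppression at the wall is complete at every nonzero misorientation, and the angle sets the exponent. The quantity $s$ is the one that enters the low-temperature estimate $\eta(0)\approx(1-s)\eta_\infty$ of [2].

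A divergence of the cutoff-free gap equation at a spin-active interface was noticed in [13]. The value $s=1/2$ matches the known boundary behavior of the logarithmic Laplacian [14]. We have not found the continuously varying exponent in earlier work.

## III. Josephson Current near the Critical Temperature

### A. Junctions of Arbitrary Transparency

Consider a solution of the nonlinear equations (3)–(5) with $\sup|\eta|\le C\sqrt t$. We assume that deep in each bank it approaches a uniform state $\eta\propto e^{ikx}$ on the stable, low-velocity branch. We shall determine the current from two conservation laws.

The sources in (8) satisfy $|r|_e\le Ct{\cal N}$. For small $t$, (14) then gives ${\cal N}\le C\Lambda$, where $\Lambda=|A+B|\le C\sqrt t$. Subtract the linear solution with the same $A+B$. By (14), the difference has ${\cal N}\le Ct\Lambda$. Near the interface the linear solution is thus accurate to relative order $t$, uniformly in $D$. From now on $A$, $B$, $y$ and ${\cal D}$ refer to this linear solution.

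We evaluate the current at $x=0$. If $\Gamma_+$ is replaced by $\gamma_+$, then $g$ goes into $g^*$ under $p_\parallel\to-p_\parallel$ and carries no current. By (5), $\Gamma_+-\gamma_+=D(\gamma_--\gamma_+)(1+O(t))$. With $D_m=\sup D$ this gives

$$j_S=-2eN_0\,{\rm Im}\int_+d\mu\,D\,a_+^*(p_\parallel)\,a_-(-p_\parallel)+O(D_mt\Lambda^2).$$

To the same accuracy we may insert the linear solution. The main term then equals $4eN_0\,{\rm Im}\int_+d\mu\,u^*J$. The imaginary part of (15) yields

$$j_S=4eN_0\sigma_+\,{\rm Im}(A_+^*B_+)+O(D_mt\Lambda^2), \tag{27}$$

where $\sigma_\pm$ are the values of $\sigma$ in the two banks.

The second conserved quantity is

$$\begin{aligned}W&=t|\eta|^2-\int dw\,\big[\psi^2|\eta|^2-2\psi\,{\rm Re}(\eta^*u)+2\omega^2(1-{\rm Re}\,g)\big]\\&=t|\eta|^2+\int dw\,\big[|J|^2-|u-\psi\eta|^2-\omega^2{\rm Re}(1-g)^2\big].\end{aligned} \tag{28}$$

To see that $W'=0$, note that (3) implies

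$$\omega^2\ell\,{\rm Re}\,g'=-\psi\,{\rm Re}(\eta^*J)=-\psi\ell\,{\rm Re}(\eta^*u').$$

The terms with $u'$ and $g'$ therefore cancel. The terms with $\eta'$ cancel by the gap equation.

In the bulk, the usual expansion in $\eta$ and $k$ gives

$$W=\frac{(t-\sigma k^2)(t+3\sigma k^2)}{2\beta}+O(t^3),\qquad|j_S|=\frac{4|ek|N_0\sigma(t-\sigma k^2)}\beta\,(1+O(t)). \tag{29}$$

Here $\beta=7\zeta(3)\overline{\psi^4}/8\pi^2T^2$, with $\zeta(3)$ the Riemann zeta value, and the stable branch is $\sigma k^2\le t/3$. At $k=0$, $N_0W$ is the condensation energy $H_c^2/8\pi$.

Near the interface we average the second form of (28) over $0<x<1$. The function $y$ minimizes $[y]$ at fixed $y(0)$, and a reparametrization of $x$ preserves admissibility. Hence $\int dw\,\ell^2(|y|^2-\ell^2|y'|^2)$ is constant in $x$. Being integrable, it is zero. The linear solution therefore has exactly

$$\int dw\,(|J|^2-|u-\psi\eta|^2)=\sigma|B|^2.$$

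Passing to the nonlinear solution changes this term by $O(t\Lambda({\cal D}+t\Lambda))$. The same error arises when $t|\eta|^2$ is replaced by $t|A|^2$. It also covers the replacement of $a$ and $b$ by $\psi A$ in $\omega^2(1-g)^2=(a^*b)^2(1+O(t))/4\omega^2$, because all these amplitudes are $O(\sqrt t)$.

By (14) and (15), ${\cal D}\le C(\Lambda|B|)^{1/2}$. Since $W=O(t^2)$, we get $|B|^2\le C(t^2+t^{7/4}|B|^{1/2})$, and hence $|B|\le Ct$. As a result

$$\sigma_i|B_i|^2+t|A_i|^2-\tfrac12\beta|A_i|^4=W_i+O\big((t\Lambda)^{3/2}\big),\qquad i=\pm. \tag{30}$$

The error is at most $O(t^{9/4})$, whereas $W\sim t^2$. Equations (27), (29) and (30) hold uniformly in the transparency. They are the first integrals used in the GL theory of [6], now derived microscopically with error bounds.

For a fixed pair-breaking interface, (16) gives $\Lambda=O(t)$. Then $j_S=O(t^2)$ and $k=O(t)$, so that $\sigma_\pm|B_\pm|^2=t^2/2\beta+O(t^3)$. Substituting (16) into (27) and restoring $\hbar$, we arrive at

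$$\boxed{j_S=\frac{4e}\hbar\,\frac{H_c^2(T)}{8\pi}\,Q\sin\varphi+O(t^3),\qquad Q=\frac{M_{+-}}{\sqrt{\sigma_+\sigma_-}}.} \tag{31}$$

The length $Q$ is given exactly by (21), and $H_c^2/8\pi\simeq N_0t^2/2\beta$. The phase $\varphi=\arg B_+-\arg B_-$ is the phase difference between the banks at distances $\xi_0\ll x\ll\xi(T)$, where $\xi^2(T)=\sigma/t$.

In terms of $\varphi$ the current is sinusoidal even at $D=1$. For a symmetric junction, rewriting (31) through $\arg A_+-\arg A_-$ gives the anharmonic relation of [6] for strong pair breaking. The two interface constants of that work are now fixed by $\sigma M^{-1}$.

### B. Tunnel Junctions

For $D\to0$ the banks decouple, with $A_i=q_iB_i$ and $a(0)=\psi F(\ell)B$. Here $F$ is the average defined in Section II E, taken for the linear solution (19) at a wall with unit slope. The current formula preceding (27) gives

$$M_{+-}=\frac12\int_+d\mu\,D\,(\psi F)_+(p_\parallel)\,(\psi F)_-(-p_\parallel)+O(D_m^2). \tag{32}$$

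The result of [2] follows on replacing $F$ by $q+\ell$.

In this limit $k\to0$, and (30) can be solved for any ratio $q_i/\xi_i(T)$. Taking the root with $|A_i|$ below the bulk amplitude, we find to leading order

$$j_S=\frac{4e}\hbar\frac{H_c^2}{8\pi}\,Q\sin\varphi\prod_{i=\pm}\frac2{1+\sqrt{1+2q_i^2/\xi_i^2(T)}}. \tag{33}$$

This is the GL crossover [2,6] with exact coefficients. The current scales as $t^2$, $t^{3/2}$ or $t$ when neither, one or both of the lengths $q_i$ greatly exceed $\xi_i(T)$.

### C. Grain Boundaries

Take a Fermi circle, $\psi=\sqrt2\cos2(\theta-\alpha)$ and $s=\sin^22\alpha$. Let the second bank be the mirror image of the first, and let $D$ be constant. In the sector $B_-=-B_+$, the operator $S$ equals $D$ on even functions of $\theta$ and $1-D$ on odd ones. Denote the extrapolation length in this sector by $q(D)$. The sector $B_-=B_+$ is equivalent to a wall. Hence

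$$Q=\tfrac12[q(0)-q(D)].$$

Elementary integration gives $\sigma=7\zeta(3)/8$ and, in the sector $B_-=-B_+$,

$$\begin{aligned}G_0&=\tfrac\pi{15}\,[7D(1-s)+8(1-D)s],\\G_1&=\sigma\,[(1-D)(1-s)+Ds],\\G_2&=\tfrac{\pi^3}{630}\,[19(1-D)(1-s)+16Ds].\end{aligned} \tag{34}$$

For $D=0$, the function $\zeta(x)$ entering (23) is $1-s$ times a function independent of $\alpha$. The error of the lower bound is thus at most $C(1-s)^2$. This proves that the variational formula of [2] is asymptotically exact both as $\alpha\to0$ and as $\alpha\to\pi/4$.

For $s\ll D$ we then get $Q\simeq0.314\,\xi_0/\sin^22\alpha$. Sufficiently close to $T_c$, the critical current of a low-angle boundary is therefore independent of its transparency to leading order.

For a closed upper bound, split $\psi$ into its even and odd parts $\psi_e$ and $\psi_o$. At $D=0$ we use the admissible function

$$y=\Big(\frac{1-s}s\psi_o-\psi_e\Big)e^{-x/d}$$

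in (22) and optimize over $d$. At $D=1$ we interchange $\psi_e\leftrightarrow\psi_o$ and $s\leftrightarrow1-s$. The required averages are $\overline{\psi_e^2\cos^4\theta}=7(1-s)/16$ and $\overline{\psi_o^2\cos^4\theta}=5s/16$. With

$$V^2(s)=\frac{31\zeta(5)}{224\zeta(3)}(5+2s)\simeq0.597+0.239\,s$$

we obtain

$$0.6277+0.2613\,s\le\frac s{1-s}\,\frac{q(0)}{\xi_0}\le V(s), \tag{35}$$

$$0.7486-0.0313\,s\le\frac{1-s}s\,\frac{q(1)}{\xi_0}\le V(s). \tag{36}$$

These inequalities locate the $0$–$\pi$ transition of a fully transparent boundary. They give $Q>0$ for $0<\alpha\le22.0^\circ$ and $Q<0$ for $23.1^\circ\le\alpha<45^\circ$. A step-like order parameter would put the sign change at $7(1-s)=8s$, that is at $21.5^\circ$, which lies outside the allowed interval.

For an asymmetric boundary between (100) and (110) faces, $\psi_+$ and $\psi_-$ have opposite parity in $\theta$. Then $Q=0$, and (31) gives $j_S=O((T_c-T)^3)$ at any transparency.

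### D. Twist Junctions

Finally, take a Fermi sphere with $\psi\propto p_{x_0}^2-p_{y_0}^2$. Both $z_0$ axes are normal to the interface, the twist angle is $0<\vartheta<\pi/2$, and $D$ is constant. To first order in $D$ the order parameter is uniform in this geometry, and [2] finds $j_S\propto Dt\cos2\vartheta$.

Transmission itself, however, breaks pairs. In the sectors $B_-=\pm B_+$ we have $G_0=\sigma_1s$, $G_1=\sigma(1-s)$ and $G_2=\sigma_3(1-s)$, with $s=D\sin^2\vartheta$ and $s=D\cos^2\vartheta$ respectively. The function $\zeta(x)$ is again $1-s$ times a fixed function, so the error in (23) is bounded uniformly in $D$ and $\vartheta$. Since $\sigma/\sigma_1=16\zeta(3)/5\pi^2$,

$$\frac Q{\xi_0}=\frac{32\zeta(3)}{5\pi^2}\,\frac{\cos2\vartheta}{D\sin^22\vartheta}+O(1). \tag{37}$$

Thus the linear law is only an intermediate regime even in this geometry. For $t\ll D^2\sin^42\vartheta$ the current is quadratic in $t$, and for small $D$ it is inversely proportional to the transparency.

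## IV. Discussion

The quadratic law of [2] holds for every pair-breaking specular interface, at any transparency. Its coefficient is the condensation energy multiplied by the length $Q$. This length is given exactly by (21), and it can be bracketed with (23) when a closed expression is preferred. Since $H_c$ follows from bulk thermodynamics, Eq. (31) turns a measurement of the critical current near $T_c$ into a measurement of $Q$.

The results for the linear problem include existence and uniqueness. They use only that $P$ is real and symmetric with $\|P\|\le1$, so they also apply to any model of interface roughness with these properties. The nonlinear results hold for every solution in the classes specified in Sections II A and III A. We have not proved that such solutions exist, and the bound $\sup|\eta|\le C\sqrt t$ is an assumption. Impurities, subdominant pairing channels and magnetic fields are not included.

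Equation (26) is a statement about the weak-coupling equations, in which the cutoff $\omega_c$ has been eliminated. With a finite cutoff we expect it to saturate at $\ell\sim v_F/\omega_c$, leaving $\eta(0)\propto[\ln(\omega_c/T)]^{-s}$, but we have not proved this. If so, finite surface values such as those computed in [4] depend weakly on the cutoff. The matrix $M$ and the current (31), by contrast, are finite in the cutoff-free theory.
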